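\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of unique solvability for the closed Dirichlet problem
in the cold plasma model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Otway asserts that the closed Dirichlet problem for an
elliptic-hyperbolic equation of cold plasma theory has a unique weak
solution on certain star-shaped domains. The assertion is shown to be
false: both existence and uniqueness can fail under its hypotheses. A
short proof of existence is given for a corrected problem in which
part of the boundary is left free. On a class of rectangles the
corrected problem is well-posed, and it determines exactly when the
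closed problem is solvable.

\medskip

\noindent\textbf{Key words}. Mixed-type equations, cold plasma model,
closed Dirichlet problem, weak solution, counterexample

\medskip

\noindent\textbf{AMS subject classifications}. 35M12, 35D30, 82D10
\end{abstract}

\section{Introduction}

A Dirichlet problem for an equation of mixed type is called
\emph{closed} if the solution is prescribed at every boundary point,
and \emph{open} if part of the boundary is left free. We consider both
kinds of problem for the equation
\begin{equation}\label{eq}
Lu\equiv\left(Ku_x\right)_x+u_{yy}=f,\qquad K(x,y)=x-y^2.
\end{equation}
For an equation with the same principal part, Morawetz, Stevens, and
Weitzner \cite{MSW} found the closed problem to be over-determined in
the class of smooth functions. The main theorem of Otway's paper
\cite{O1} (Theorem 2.2 there) states that, for eq.\ (\ref{eq}) on
suitably star-shaped domains, the closed problem is nevertheless
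uniquely solvable in a weighted Sobolev space. His argument adapts a
method of Lupo, Morawetz, and Payne \cite{LMP} and builds on the
estimates of \cite{O2}.

This note was undertaken in order to simplify the proof of that
theorem. We do not give such a proof, because \emph{the theorem is
false as stated}. In Sec.\ 2 we construct a domain which satisfies all
of its hypotheses and carries a nonzero Lipschitz solution of the
homogeneous problem. Uniqueness fails on that domain, and so does
existence for $f=x-y^2.$ The construction uses only characteristic
coordinates, the contraction principle, and the implicit function
theorem. We also identify the step at which the argument of \cite{O1}
breaks down.

Section 3 contains what we can prove in place of the theorem. On every
domain allowed in \cite{O1}, and indeed without any star-shapedness,
eq.\ (\ref{eq}) has an $H^1$ solution vanishing on the part of the
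boundary that is visible from the right. On rectangles with an
elliptic right side, that solution is unique even in the weighted
space. So on these rectangles the uniqueness assertion of \cite{O1} is
true, but the existence assertion is again false.

Several of our ideas are borrowed. Non-uniqueness in hyperbolic
Dirichlet problems is classical; see Bourgin and Duffin \cite{BD} and
John \cite{J}. The task in Sec.\ 2 is to produce it within the
geometry required by \cite{O1}. The existence proof in Sec.\ 3 uses
Didenko's method of auxiliary problems \cite{D}, as do \cite{LMP} and
\cite{O1}; see \cite{Kh} for an exposition. The uniqueness proof uses
the flux $Ku_x^2-u_y^2,$ which appears in the arguments for smooth
solutions in \cite{MSW} and \cite{O3}. Open problems on a rectangle
with a free hyperbolic side are treated in unweighted spaces by
Kuz'min \cite{Ku} and by Bae, Duan, and Xie \cite{BDX}. We make no
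claim about the results of \cite{LMP}, or about the strong solutions
in Sec.\ 3 of \cite{O1}.

\subsection{Remarks on the physical model}

Equation (\ref{eq}) is a model for waves in a plasma at zero
temperature. The parabola $x=y^2$ represents a resonance curve, and
vertical lines represent flux lines. Their tangency at the origin is a
conjectured site of heating; see Sec.\ 1.1 of \cite{O1}. The solution
constructed in Sec.\ 2 is unrelated to that tangency. It is a wave
trapped in a pocket of the hyperbolic region, at a positive distance
from the resonance curve. A weight that degenerates only on that curve
therefore cannot exclude it.

\section{Weak solutions to the closed problem}

We use the definitions of \cite{O1}. The space $H_0^1(\Omega;K)$ is
the completion of $C_0^\infty(\Omega)$ in the norm
\begin{equation}\label{norm}
\|u\|_K=\left[\iint_\Omega\left(|K|u_x^2+u_y^2\right)dxdy\right]^{1/2}.
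\end{equation}
For bounded $\Omega$ it contains the usual space $H_0^1(\Omega),$ and
it is contained in $L^2(\Omega)$ by Poincar\'e's inequality in $y.$
The space $L^2(\Omega;|K|^{-1})\subset L^2(\Omega)$ consists of those
$f$ for which $f^2/|K|$ is integrable. Write $(\,,\,)$ for the $L^2$
inner product and put
\[
B(u,\xi)=\iint_\Omega\left(Ku_x\xi_x+u_y\xi_y\right)dxdy.
\]
A \emph{weak solution} of the closed problem is a function
$u\in H_0^1(\Omega;K)$ such that
\begin{equation}\label{weak}
-B(u,\xi)=(f,\xi)\quad\mbox{for all }\xi\in H_0^1(\Omega;K).
\end{equation}
By continuity it suffices to check (\ref{weak}) for
$\xi\in C_0^\infty(\Omega).$

Theorem 2.2 of \cite{O1} asserts that there is exactly one weak
solution for every $f\in L^2(\Omega;|K|^{-1})$ under the following
hypotheses, which include the standing assumptions of that paper.

\begin{itemize}
\item[(H1)] $\Omega$ is open, bounded, and connected, has piecewise
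$C^1$ boundary, and contains an arc of the curve $x=y^2.$

\item[(H2)] $x\geq0$ on $\overline\Omega,$ and
$(0,0)\in\partial\Omega.$

\item[(H3)] $\Omega$ is star-shaped with respect to the flow of
$-(mx,\mu y),$ where $m>3\mu>0.$ With $k=m/\mu$ and $s=e^{-\mu t},$
this means that
\begin{equation}\label{star}
\left(s^kx,sy\right)\in\overline\Omega\quad\mbox{whenever }
(x,y)\in\overline\Omega\mbox{ and }0\leq s\leq1.
\end{equation}
\end{itemize}

We will first construct a solution of $Lu=0$ near the hyperbolic point
$(0,1),$ and then let one of its nodal curves bound the domain. The
solution will vanish on a characteristic triangle. Through that
triangle it can be continued by zero down to the origin.

\subsection{An auxiliary problem}

Near $(0,1)$ the function $c=\sqrt{y^2-x}$ is smooth and positive. Let
$p$ and $q$ be the smooth local solutions of
\[
p_y=cp_x,\qquad q_y=-cq_x,\qquad p=q=y-1\ \mbox{ on }x=0.
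\]
At $(0,1)$ we have
\begin{equation}\label{dp}
dp=dy+dx,\qquad dq=dy-dx.
\end{equation}
Thus $(p,q)$ are coordinates on a neighborhood of that point in which
$p_x>0>q_x,$ and in which $x\geq0$ is equivalent to $p\geq q.$ The
chain rule gives
\[
Lu=4p_yq_y\,u_{pq}+(Lp)\,u_p+(Lq)\,u_q.
\]
So for distributions on this neighborhood, $Lu=0$ is equivalent to an
equation
\begin{equation}\label{normal}
u_{pq}=\alpha u_p+\beta u_q
\end{equation}
with smooth coefficients $\alpha$ and $\beta.$

For small $\varepsilon>0$ define nested triangles
\begin{align*}
T_0&=\{-\varepsilon\leq q\leq p\leq0\},\\
T_1&=\{-\varepsilon\leq q\leq p\leq\varepsilon\},\\
T_2&=\{-5\varepsilon\leq q\leq p\leq5\varepsilon\}.
\end{align*}
The lines on which $p$ or $q$ equals $0$ or $\pm\varepsilon$ cut the
interior of $T_2$ into finitely many open \emph{cells}, one of which
is the interior of $T_0.$ Put
\[
g(t)=\begin{cases}
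0,&-\varepsilon<t<0,\\
1,&0<t<\varepsilon,\\
-2,&|t|>\varepsilon.
\end{cases}
\]

\begin{lemma}\label{local}
For sufficiently small $\varepsilon$ there is a Lipschitz function $u$
on $T_2$ which vanishes on $T_0$ and on $x=0,$ and satisfies $Lu=0$ in
the interior of $T_2$ in the sense of distributions. Its first
derivatives are uniformly continuous on each cell and satisfy,
uniformly,
\begin{equation}\label{grad}
u_p=g(p)+O(\varepsilon),\qquad u_q=-g(q)+O(\varepsilon).
\end{equation}
\end{lemma}

\emph{Proof}. Let $\mathcal X$ be the Banach space, under the supremum
norm, of functions on the union of the cells which are uniformly
continuous on each cell and vanish in $T_0.$ For $W\in\mathcal X$ set
\[
u(p,q)=\int_q^pg(t)\,dt-\int_q^p\!\int_q^rW(r,s)\,ds\,dr.
\]
This function is Lipschitz and vanishes on $T_0$ and on $p=q.$ Its
derivatives
\begin{equation}\label{upq}
u_p=g(p)-\int_q^pW(p,s)\,ds,\qquad u_q=-g(q)+\int_q^pW(r,q)\,dr
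\end{equation}
belong to $\mathcal X,$ and $u_{pq}=W$ as a distribution. Since
$p-q\leq10\varepsilon,$ the affine map
$W\mapsto\alpha u_p+\beta u_q$ of $\mathcal X$ into itself has
Lipschitz constant $O(\varepsilon).$ It sends $0$ to an element of
norm $O(1).$ For small $\varepsilon$ it therefore has a fixed point of
norm $O(1).$ The corresponding $u$ satisfies (\ref{normal}), and
(\ref{upq}) gives (\ref{grad}). \qed

\subsection{Main result}

\begin{theorem}\label{main}
There is a domain $\Omega$ which satisfies {\rm(H1)} and {\rm(H2)},
satisfies {\rm(H3)} for all sufficiently large $m/\mu,$ and has the
following properties.

i) For $f=0$ the closed problem has a nonzero weak solution
$U\in H_0^1(\Omega).$

ii) For $f=x-y^2,$ which belongs to $L^2(\Omega;|K|^{-1}),$ the closed
problem has no weak solution.
\end{theorem}

\emph{Proof}. Let $u$ be given by Lemma \ref{local}, with
$\varepsilon$ fixed and small. By (\ref{dp}), the box
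\[
P=\{0\leq x\leq3\varepsilon,\ |y-1|\leq\varepsilon\}
\]
lies in $T_2.$ By (\ref{dp}) and (\ref{grad}),
\begin{equation}\label{gradxy}
u_x=g(p)+g(q)+O(\varepsilon),\qquad u_y=g(p)-g(q)+O(\varepsilon).
\end{equation}

\emph{Step 1. Signs.} We need three facts.

(a) On $T_1$ we have $u\geq0,$ and $u>0$ where $p>\max(q,0).$ For $u$
vanishes on $T_0$ and on $p=q,$ and $u_p\geq1/2$ when
$0<p<\varepsilon.$

(b) In the cells outside $T_1$ we have $u_x\leq-1/2.$ For there one of
the numbers $g(p),$ $g(q)$ is $-2$ and the other is at most $1.$

(c) On the side $x=3\varepsilon$ of $P$ we have $u<0.$ For there
$p-q=6\varepsilon+O(\varepsilon^2),$ so that
\[
u=\int_q^pg(t)\,dt+O(\varepsilon^2)
\leq\varepsilon-2(p-q-2\varepsilon)+O(\varepsilon^2)
=-7\varepsilon+O(\varepsilon^2).
\]

\emph{Step 2. The nodal curve.} Let $(x_0,y_0)$ be the vertex $p=0,$
$q=-\varepsilon$ of $T_0,$ and let $(0,y_1)$ be the vertex
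$p=q=\varepsilon$ of $T_1.$ Thus
\[
x_0=\varepsilon/2+O(\varepsilon^2),\qquad
y_0=1-\varepsilon/2+O(\varepsilon^2),\qquad y_1=1+\varepsilon.
\]
Fix $y\in[y_0,y_1]$ and move to the right across $P$ from $(0,y).$
Because $p$ increases and $q$ decreases, we start in $T_1$ and leave
it exactly once, at a point where $p=\varepsilon$ or
$q=-\varepsilon.$

For $y=y_0$ and $y=y_1$ the exit points are the two vertices just
named, at which $u=0.$ For $y_0<y<y_1$ the exit point has $x>0,$ that
is, $p>q.$ It also has $p>0,$ since $y$ increases with $p$ along the
side $q=-\varepsilon.$ So $u>0$ at that point, by (a).

It follows from (b) and (c) that $u(\cdot,y)$ has exactly one zero
$x=h(y)$ in $P$ at or beyond the exit point. We have $h(y_0)=x_0,$
$h(y_1)=0,$ and $h>0$ on $[y_0,y_1).$ Also $u\geq0$ for
$0\leq x\leq h(y).$ The function $h$ is continuous, because its graph
is the compact set
\[
P\cap\{y\geq y_0\}\cap\{u=0\}\cap
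\{p\geq\varepsilon\mbox{ or }q\leq-\varepsilon\}.
\]

For $y_0<y<y_1$ the graph lies outside $T_1,$ in the region $p>0,$
$q<\varepsilon.$ There it can meet cell boundaries only on the three
segments
\[
\{p=\varepsilon,\ q<-\varepsilon\},\qquad
\{q=-\varepsilon,\ p>\varepsilon\},\qquad
\{q=0,\ p>\varepsilon\}.
\]
By (\ref{grad}), $u$ is strictly monotone along each of these, so each
is met at most once. Elsewhere the implicit function theorem gives
$h'=-u_y/u_x.$ By (b) and the uniform continuity of $\nabla u$ on
cells, $h$ is piecewise $C^1$ on the closed interval $[y_0,y_1].$ For
$y$ near $y_1$ the graph lies in the cell $p>\varepsilon,$
$0<q<\varepsilon,$ where (\ref{gradxy}) gives
\begin{equation}\label{top}
h'=-3+O(\varepsilon)<0.
\end{equation}

\emph{Step 3. The domain.} Extend $h$ by the constant $x_0$ to
$[-1,y_0],$ and let
\[
\Omega=\{(x,y):-1<y<y_1,\ 0<x<h(y)\}.
\]
This domain contains the arc $x=y^2,$ $0<y<\sqrt{x_0},$ and satisfies
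(H1) and (H2). The quotient $yh'/h$ is bounded above on $(0,y_1),$
since it is negative near $y_1$ by (\ref{top}) and $h$ is bounded away
from zero elsewhere. Let $k>3$ be any upper bound. Then $y^{-k}h(y)$
is nonincreasing on $(0,y_1],$ so that
\[
s^kh(y)\leq h(sy)\quad\mbox{for }0\leq s\leq1.
\]
This inequality also holds for $-1\leq y\leq0,$ where $h$ is constant.
It implies (\ref{star}), and hence (H3).

\emph{Step 4. The solution.} Define $U$ on $\overline\Omega$ by $U=u$
for $y>y_0$ and $U=0$ for $y\leq y_0.$ The dividing segment
$\{0<x<x_0,\ y=y_0\}$ lies in the interior of $T_0,$ so $U$ vanishes
in a neighborhood of it. Hence $LU=0$ in $\Omega$ in the sense of
distributions. The function $U$ is continuous on $\overline\Omega,$
has bounded gradient, and vanishes on $\partial\Omega.$ Therefore
$U\in H_0^1(\Omega)\subset H_0^1(\Omega;K),$ and
\begin{equation}\label{null}
B(U,\xi)=0\quad\mbox{for all }\xi\in H_0^1(\Omega;K).
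\end{equation}
By Step 2, $U$ is nonnegative and not identically zero. This proves
\emph{i)}.

Suppose that $w$ were a weak solution for $f=K.$ Taking $\xi=U$ in
(\ref{weak}) and $\xi=w$ in (\ref{null}), we would obtain
\[
(K,U)=-B(w,U)=-B(U,w)=0.
\]
But $K<0$ on the support of $U,$ so $(K,U)<0.$ This proves \emph{ii)}.
\qed

\bigskip

\textbf{Remarks}. \emph{i}) The construction is a perturbation of the
solution $\int_{y-1-x}^{y-1+x}g(t)\,dt$ of the wave equation. In the
coordinates $(x,y-1)/\varepsilon,$ the corresponding nodal curve of
that solution is the polygonal line through
\[
\left(\tfrac12,-\tfrac12\right),\quad
\left(\tfrac54,-\tfrac14\right),\quad
\left(\tfrac54,\tfrac14\right),\quad
\left(\tfrac34,\tfrac34\right),\quad(0,1).
\]

\emph{ii}) Lemma 2.1 of \cite{O1} states that
$\||K|^{1/2}\varphi\|_{L^2}\leq C\|L\varphi\|_{H^{-1}(\Omega;K)}$ for
$\varphi\in C_0^\infty(\Omega),$ the last norm being dual to
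(\ref{norm}). This also fails on our domain. If $\varphi_n\to U$ in
$H_0^1(\Omega),$ then the left side has a positive limit, while the
right side is at most $C\|\varphi_n-U\|_K$ by (\ref{null}).

\emph{iii}) The error in the proof of that lemma is the claim, in
Sec.\ 2.1 of \cite{O1}, that an auxiliary function $v$ belongs to
$H_0^1(\Omega;K).$ That function solves
$mxv_x+\mu yv_y-Mv=\varphi$ with zero boundary values, where
$M=(m-3\mu)/2-\delta$ and $\delta>0.$ Explicitly,
\[
v(x,y)=-\int_0^\infty e^{-Mt}\varphi\left(e^{mt}x,e^{\mu t}y\right)dt.
\]
Take $\varphi\geq0$ to be nonzero and supported in $y>0.$ For small
$y>0$ we then have $v=y^{M/\mu}\psi(x/y^k),$ with
$0\ne\psi\in C_0^\infty(0,\infty).$ Since $k>3,$ we have
$|K|\geq y^2/2$ on the support of $v$ near the origin. Consequently,
for some positive $c_0$ and $y_*,$
\[
\iint_\Omega|K|v_x^2\,dxdy\geq c_0\int_0^{y_*}y^{2+2M/\mu-k}\,dy
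=c_0\int_0^{y_*}y^{-1-2\delta/\mu}\,dy=\infty.
\]
Convergence would require $\delta<0,$ whereas the positivity of the
quadratic form in that proof requires $\delta>0.$

\section{Weak solutions to an open problem}

Didenko's method does succeed if the dilation field is replaced by
$(1+x)\partial_x,$ which has no zero on $\overline\Omega.$ The price
is that part of the boundary must be left free.

Let $\Omega$ be any bounded open subset of the half-plane $x>0.$ Let
$\Gamma$ be the set of points $(x,y)\in\partial\Omega$ for which no
point $(x',y)$ with $x'>x$ lies in $\Omega.$ Denote by $\mathcal D$
the restrictions to $\Omega$ of smooth functions on $\{x\geq0\}$ which
vanish near $\Gamma,$ and by $V$ the closure of $\mathcal D$ in
$H^1(\Omega).$

\begin{theorem}\label{exist}
For every $f\in L^2(\Omega)$ there is a function $u\in V$ such that
$Lu=f$ in the sense of distributions and
$\|u\|_{H^1(\Omega)}\leq C\|f\|_{L^2(\Omega)},$ where $C$ depends only
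on $\Omega.$
\end{theorem}

\emph{Proof}. Given $\xi\in C_0^\infty(\Omega),$ put
\[
z(x,y)=-\int_x^\infty\frac{\xi(s,y)}{1+s}\,ds.
\]
Then $z\in\mathcal D$ and $\xi=(1+x)z_x.$ Integrating by parts in $x$
over the half-plane, and using $1+x-K=1+y^2,$ we find that
\[
-2B(z,\xi)=\iint_{x>0}\left[\left(1+y^2\right)z_x^2+z_y^2\right]dxdy
+\int z_y(0,y)^2\,dy.
\]
The right side dominates a positive multiple of $\|\xi\|_{L^2}^2$ and,
by Poincar\'e's inequality in $x,$ of $\|z\|_{H^1(\Omega)}^2.$ Hence
$\|\xi\|_{L^2}\|z\|_{H^1(\Omega)}\leq C|B(z,\xi)|,$ and so
\[
\|\xi\|_{L^2}\leq C\|B(\cdot,\xi)\|_{V^*}.
\]
Thus $B(\cdot,\xi)\mapsto-(f,\xi)$ is a well-defined linear
functional, of norm at most $C\|f\|_{L^2},$ on a subspace of $V^*.$ By
the Hahn-Banach theorem and the reflexivity of $V,$ it is given by
evaluation at some $u\in V$ whose norm satisfies the same bound. That
is, $-B(u,\xi)=(f,\xi)$ for all $\xi\in C_0^\infty(\Omega).$ \qed

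\bigskip

Now let $\Omega$ be the rectangle
\[
R=(0,a)\times I,\qquad I=(-b,b),\qquad a>b^2.
\]
Then $\Gamma$ consists of the top, bottom, and right sides. Let $V_K$
be the completion of $\mathcal D$ in the norm (\ref{norm}). It
contains both $V$ and $H_0^1(R;K).$ We prove uniqueness in this larger
space with the help of two standard results.

\medskip

\emph{The subelliptic estimate} (see \cite{RS}). If $X$ and $Y$ are
smooth real vector fields on $\mathbb R^2,$ and $X,$ $Y,$ $[X,Y]$ span
the plane at each point of a compact set, then all smooth $\varphi$
supported in that set satisfy
\[
\|\varphi\|_{H^{1/2}}\leq
C\left(\|X\varphi\|_{L^2}+\|Y\varphi\|_{L^2}+\|\varphi\|_{L^2}\right).
\]

\emph{Friedrichs' lemma} \cite{F}. If $J_\eta$ denotes mollification
in $x$ at scale $\eta,$ $A$ is Lipschitz, and $G\in L^2(\mathbb R^2),$
then $\partial_x[AJ_\eta G-J_\eta(AG)]\to0$ in $L^2$ as $\eta\to0.$

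\begin{theorem}\label{unique}
If $w\in V_K$ and $Lw=0$ in $R$ in the sense of distributions, then
$w=0.$
\end{theorem}

\emph{Proof}. \emph{Step 1. Removal of the weight.} Let
$v=\chi(x)w,$ extended by zero, where $\chi\in C_0^\infty(0,a).$ On
$\mathbb R\times I$ we have
\[
Lv=F\equiv2\chi'Kw_x+\left(K\chi'\right)_xw\in L^2.
\]
The fields $X=K\partial_x,$ $Y=\partial_y,$ and $[X,Y]=2y\partial_x$
span the plane except at the origin. Approximating $w$ by elements of
$\mathcal D,$ we deduce from the subelliptic estimate that
$v\in H^{1/2}(\mathbb R^2).$

The Fourier transform $\hat v(\tau)$ of $v$ in $x$ is a smooth
function of $\tau$ with values in $H_0^1(I),$ because $v$ has compact
support. It satisfies
\[
-i\tau\,\partial_\tau(\tau\hat v)+\tau^2y^2\hat v+\hat v_{yy}=\hat F.
\]
Pair this equation with $\hat v$ over $I$ and take imaginary parts.
The second and third terms drop out. For the locally Lipschitz
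function $N(\tau)=\|\tau\hat v(\tau)\|_{L^2(I)}$ we obtain
$NN'=-\mathrm{Im}\,(\hat F,\hat v)_{L^2(I)},$ so that
\[
|N'(\tau)|\leq\tau^{-1}\|\hat F(\tau)\|_{L^2(I)}
\quad\mbox{for almost every }\tau>0.
\]
Since $v\in H^{1/2},$ the integral $\int_1^\infty N^2\,d\tau/\tau$ is
finite. So $N\to0$ along some sequence tending to infinity, and
therefore
\[
N(\tau)\leq\int_\tau^\infty\|\hat F(t)\|_{L^2(I)}\,\frac{dt}{t}.
\]
Hardy's inequality now gives $N\in L^2(0,\infty).$ As $v$ is real, $N$
is even, and so $v_x\in L^2.$ (This is an elementary instance of the
gain of regularity above a threshold at radial points; compare
\cite{V}.) Because $\chi$ was arbitrary and $K$ is bounded below by a
positive constant near $x=a,$ we conclude that
$w\in H^1((\delta,a)\times I)$ for every $\delta\in(0,a).$

\emph{Step 2. An energy inequality.} Put
\[
E(x)=\int_I\left(Kw_x^2-w_y^2\right)dy,\qquad
S(x)=\int_x^a\!\int_Iw_x^2\,dy\,dx'.
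\]
We claim that $E\geq S$ almost everywhere on $(0,a).$

Extend $w$ oddly and $K$ evenly across $x=a,$ where $w$ has zero
trace. The equation holds weakly on $(0,2a)\times I,$ since testing it
there with $\xi$ amounts to testing it on $R$ with
$\xi(x,y)-\xi(2a-x,y)\in H_0^1(R).$

Let $w^\eta=J_\eta w,$ with an even mollifier. On $[\delta,a],$ for
small $\eta,$ this is a smooth function of $x$ with values in
$H_0^1(I),$ and $w^\eta(a,\cdot)=0.$ By Step 1 and Friedrichs' lemma,
applied after a cutoff in $x,$ we have $w^\eta\to w$ in $H^1$ and
\[
Lw^\eta=\partial_x\left[KJ_\eta w_x-J_\eta(Kw_x)\right]\to0
\quad\mbox{in }L^2
\]
on $(\delta,a)\times I.$ Define $E_\eta$ like $E,$ with $w^\eta$ in
place of $w.$ Since $K_x=1$ for $x<a,$ an integration by parts in $y$
gives
\[
E_\eta'(x)=\int_I\left[2w^\eta_x\,Lw^\eta-(w^\eta_x)^2\right]dy.
\]
Moreover $E_\eta(a)\geq0,$ because $w^\eta_y=0$ and $K>0$ on $x=a.$
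Integrating from $x$ to $a$ and letting $\eta\to0$ proves the claim.

\emph{Step 3. Conclusion.} Since $K\leq x,$ we have
$S\leq E\leq-xS'$ almost everywhere. Thus $xS(x)$ is nonincreasing. If
$S(x_1)>0$ for some $x_1\in(0,a),$ then
\[
E(x)\geq S(x)\geq x_1S(x_1)/x\quad\mbox{for almost every }x<x_1.
\]
This is impossible, as $\int_0^a|E|\,dx\leq\|w\|_K^2<\infty.$ Hence
$w_x=0$ in $R.$ Since $w$ vanishes on $x=a,$ it vanishes identically.
\qed

\subsection{The closed problem on a rectangle}

The rectangle $R$ satisfies (H1)--(H3) for every choice of
$m>3\mu>0.$ The following corollary therefore shows that the failure
of existence depends neither on the shape of the domain of Sec.\ 2 nor
on the size of $m/\mu.$

\begin{corollary}
For $f\in L^2(R;|K|^{-1}),$ let $u_f$ be the solution given by Theorem
\ref{exist}. The closed problem on $R$ has at most one weak solution.
It has one if and only if the trace of $u_f$ on $x=0$ vanishes, and
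the solution is then $u_f.$ The functions $f$ for which this happens
form a closed subspace of infinite codimension in $L^2(R;|K|^{-1}).$
\end{corollary}

\emph{Proof}. A weak solution of the closed problem lies in $V_K,$ so
it equals $u_f$ by Theorem \ref{unique}. Its trace on $x=0$ vanishes,
because the norm (\ref{norm}) controls the $H^1$ norm near each point
$(0,y)$ with $y\ne0.$ Conversely, if the trace of $u_f$ on $x=0$
vanishes, then $u_f\in H_0^1(R)$ and $u_f$ satisfies (\ref{weak}).

By Theorems \ref{exist} and \ref{unique}, the map
$f\mapsto u_f(0,\cdot)\in L^2(I)$ is linear and bounded, so its kernel
is closed. Let $D$ be a disc centered at $(0,b/2)$ whose closure meets
neither $\Gamma$ nor the resonance curve. For any
$\varphi\in C_0^\infty(D),$ the function $f=L\varphi$ lies in
$L^2(R;|K|^{-1}),$ and $u_f=\varphi$ on $R.$ The traces
$\varphi(0,\cdot)$ span an infinite-dimensional space, so the kernel
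has infinite codimension. \qed

\end{document}
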